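\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Global Whitham deformations]{Global Whitham deformations and the moduli of constant mean curvature cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, in every genus, the connected components of the moduli spaces of periodic spectral curves of the focusing NLS equation and of the sinh-Gordon equation. Each component emanates from the vacuum. We prove that two constant mean curvature cylinders of finite type in $\R^3$, or in $\bbS^3$, can be deformed into each other through such cylinders if and only if they are regularly homotopic.
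\end{abstract}
\maketitle

\section{Introduction}
In 1975, Marchenko and Ostrovskii~\cite{MO} encoded the spectrum of a real periodic Schr\"odinger operator by a half-plane with vertical slits. The heights of the slits are free parameters. Hence the periodic KdV spectral curves with a given finite set of open gaps form a cell, which has the vacuum in its boundary. For the focusing nonlinear Schr\"odinger (NLS) equation and the sinh-Gordon equation the Lax operator is not self-adjoint. The branch points leave the real locus and can be braided, and the Whitham flows of Grinevich and Schmidt~\cite{GS} only provide local coordinates. Hauswirth, Kilian and Schmidt~\cite{HKS4} continued these flows through their singularities, in order to follow them across whole moduli spaces. Such flows have been used to classify embedded surfaces~\cite{HKS2,HKS3} and to construct closed curves near multiply covered circles~\cite{CI}. For cylinders in $\bbS^3$, a deformation to genus zero which closes one handle after another appears in the preprint~\cite{KS}.

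Here we treat the entire moduli spaces of both equations. We show that every spectral curve can be deformed, with fixed genus and fixed periods, until it is arbitrarily close to the vacuum. We then give a complete set of invariants for the components of periodic curves, and determine which values occur. For example, the sinh-Gordon curves of even genus $g$ with a primitive period form exactly $g$ components. The deformations can be made to respect closing conditions. Thus the spectral data of every closed finite-gap vortex filament come from a multiply covered circle. Our main geometric result is that the regular homotopy class is the only deformation invariant of a constant mean curvature (CMC) cylinder of finite type in $\R^3$ or $\bbS^3$.

The method is to replace a spectral curve by the flat surface of its quasi-momentum. For differentials of the third kind this idea is due to Bogatyrev~\cite{Bog}. Bogatyrev and Gendron~\cite{BG} used it to count the components of the space of solvable Pell--Abel equations, and our invariant $k$ is the analogue of their degree partition. Slit half-planes for real-normalised differentials with a double pole on arbitrary curves were studied by Krichever, Lando and Skripchenko~\cite{KLS}. Local surgeries of the kind we use are standard for flat surfaces~\cite{KZ}. Discrete invariants of doubly periodic sinh-Gordon curves were recently found by Hasse, Ogilvie and Schmidt~\cite{HOS}.

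\subsection{Outline of Paper}
Section~\ref{sec:curves} introduces the two moduli spaces and their invariants. In Section~\ref{sec:flat} we pass to flat discs. Theorem~\ref{thm:vacuum} (Section~\ref{sec:vacuum}) deforms every curve into a normal form, which we call a star. Section~\ref{sec:graft} provides deformations between different stars, and these lead to the classification in Theorem~\ref{thm:components} (Section~\ref{sec:components}). Section~\ref{sec:closed} adds the closing conditions and ends with Theorem~\ref{thm:cylinders} on CMC cylinders.

\section{Spectral curves and their periods}\label{sec:curves}
We use the spectral data of~\cite{HKS4}, and write $i\pi\omega$ for the differential $d\ln\mu$ considered there.

\subsection{Spectral curves of the focusing NLS equation}
Let $a$ be a real monic polynomial of degree $2n$ with simple non-real roots. The curve $\nu^2=a(\lambda)$ has genus $n-1$. It carries a unique differential $\omega=b(\lambda)d\lambda/\nu$, with $b$ real and monic of degree $n$, which has no residues and only real periods. Let $D$ be the closed upper half-plane, including the point $P=\infty$. Let $p$ be the primitive of $\omega$ with $p=\lambda+O(\lambda^{-1})$ at $P$. The curve belongs to solutions of period $\pi$ if and only if $p$ takes integer values at the roots of $a$. Then $\mu=e^{i\pi p}$ is the Floquet multiplier.

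\subsection{Spectral curves of the sinh-Gordon equation}
Let $a$ have degree $2n$ and simple roots in $\C^\ast\setminus\bbS^1$, which are permuted by $\lambda\mapsto\bar\lambda^{-1}$. The curve $\nu^2=\lambda a(\lambda)$ has genus $n$. Let $\omega=b(\lambda)d\lambda/(\lambda\nu)$, with $\deg b=n+1$ and $b(0)\ne0$, be real along $\bbS^1$ and have only real periods. Let $D$ be the closed unit disc and $P=0$. Let $p$ be the primitive of $\omega$ which is an odd function of $\sqrt\lambda$ near $P$. We rotate $\lambda$ so that $\lambda p^2$ tends to a number $c>0$ at $P$. Then $a$ and $c$ determine $\pm\omega$. Again periodicity means that $p$ takes integer values at the roots of $a$, and then $\mu=e^{i\pi p}$.

\subsection{The isoperiodic set}
In both cases $\M_n$ denotes the space of all data $(a,\pm\omega)$. It is parameterized by the roots $\alpha_1,\ldots,\alpha_n$ of $a$ in $D$, called the branch points, and in the second case also by $c$. The elements of $\M_0$ are the vacua $p=\lambda$ and $p=\frac R2(\lambda^{1/2}+\lambda^{-1/2})$ with $R>0$.

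Since the periods are real, $\Im p$ is single-valued on the curve. It changes sign under the hyperelliptic involution, and under the anti-holomorphic involution which fixes the points over $\partial D$. Hence $p$ is real at the $\alpha_j$ and on $\partial D$, and any two branches of $p$ are related by $p\mapsto\pm p+r$ with $r\in\R$.

Choose disjoint arcs from $P$ to the branch points which leave $P$ vertically in the half-plane $\Im p>0$, and number them from left to right. Let $x_j$ be the value of $p$ at the end of the $j$-th arc. The monodromy around this arc is $p\mapsto2x_j-p$. So the tuple $x=(x_1,\ldots,x_n)$ determines the monodromy of $p$, and with it all periods.

\begin{definition}
A Whitham deformation is a continuous path in $\M_n$ along which $x$ is constant, when the arcs are carried along. Two data lie in the same leaf if they are joined by a Whitham deformation.
\end{definition}

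Away from common roots of $a$ and $b$ the leaves are swept out by the Whitham flows~\cite[Theorem~1]{HKS4}. We call the data \emph{integral} if $x\in\Z^n$. The integral data form a real analytic subset of $\M_n$, whose connected components are leaves. Integral data are \emph{primitive} if the periods of $\omega$ generate $2\Z$. For NLS this means that the differences $x_i-x_j$ generate $\Z$, and for sinh-Gordon that the $x_j$ generate $\Z$. For $n\ge2$ all integral data arise from primitive ones by scaling $p$ and, for NLS, adding a constant. We put
\[
s=x_n-x_{n-1}+\ldots\pm x_1,\qquad k=\#\{j\mid x_j\text{ is odd}\}.
\]
The number $k$ of integral data counts the branch points with $\mu=-1$. The product of the $n$ reflections is $p\mapsto(-1)^np+2s$. For NLS this is the monodromy along $\partial D$. For sinh-Gordon with odd $n$ the monodromy along $\partial D$ is a translation by $\pm2s$. Therefore the following numbers do not depend on the arcs and are constant on integral leaves. We call them \emph{the invariants}:
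\begin{equation}\label{eq:inv}
\begin{array}{ll}
(k,s)&\text{for NLS},\\
(k,|s|)&\text{for sinh-Gordon with odd }n,\\
k&\text{for sinh-Gordon with even }n.
\end{array}
\end{equation}

\section{Flat discs}\label{sec:flat}
\subsection{The flat structure}
The metric $|dp|$ turns $D$ into an object of the following kind.

\begin{definition}
A flat disc is a closed disc $X$ with a point $P$, and with charts $p$ on the complement of $P$ and of finitely many cone points, which are related by $p\mapsto\pm p+r$, $r\in\R$. We require:
\begin{enumerate}
\item[(i)] $\Im p=0$ on $\partial X$, and all cone angles are multiples of $\pi$.
\item[(ii)] A distinguished chart identifies a punctured neighbourhood of $P$ with $\{|p|>\rho,\ \Im p\ge0\}$ for NLS, and with $\{|p|>\rho\}/\pm1$ for sinh-Gordon.
\end{enumerate}
The branch points of $X$ are the interior cone points whose angle is an odd multiple of $\pi$.
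\end{definition}

Conversely, the double of a flat disc with $n$ branch points is a Riemann sphere with an anti-holomorphic involution. On it $dp^2$ is a meromorphic quadratic differential, with a pole of order four at $P$ for NLS, and poles of order three at $P$ and its mirror image for sinh-Gordon. All other poles are simple. The other points of odd order are the branch points and their mirror images. The square root $dp$ has real periods and no residues. Hence flat discs with $n$ branch points are the same as elements of $\M_n$, and we denote the normalised coordinate of a flat disc again by $\lambda$. The zeros of $\omega$ are the interior points of angle larger than $2\pi$ and the boundary points of angle larger than $\pi$.

\begin{lemma}\label{lem:cont}
Let $X$ and $X_1,X_2,\ldots$ be flat discs, and let $V\subset X\setminus\{P\}$ be a finite set containing the branch points. Let $U_{l,v}$ be discs or half-discs which shrink to $v\in V$. Suppose that there are embeddings $\phi_l:X\setminus\bigcup_vU_{l,v}\to X_l$ which respect the boundary, preserve $p$ on a fixed neighbourhood of $P$, and are quasiconformal with dilatation tending to $1$. Then $\lambda_l\circ\phi_l\to\lambda$ locally uniformly on $X\setminus V$. In the coordinate $\lambda_l$, the piece of $X_l$ which replaces $U_{l,v}$ shrinks to $\lambda(v)$.
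\end{lemma}
\begin{proof}
Extend $\lambda_l\circ\phi_l$ to the double. For NLS these embeddings have the form $p+O(p^{-1})$ at $P$. For sinh-Gordon they send $P$ and its mirror image to $0$ and $\infty$, and the boundary into $\bbS^1$. In both cases they form a normal family with injective limits. Every limit is a conformal embedding of a sphere minus finitely many points. So it is a M\"obius transformation of $\lambda$, and by the normalisation it equals $\lambda$. The piece which replaces $U_{l,v}$ is enclosed by the image of any fixed small circle around $v$. This gives the last claim.
\end{proof}

Thus the branch points, the number $c$ and marked boundary points vary continuously in such families. This includes limits in which branch points collide or reach $\partial D$. Most deformations below change the positions and lengths of finitely many cuts in a fixed half-plane. For them the $\phi_l$ can be taken piecewise affine and equal to the identity near $P$. We apply Lemma~\ref{lem:cont} to them without further mention.

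\subsection{The slit half-plane}
The \emph{height} $h=|\Im p|$ is a function on $D\setminus\{P\}$. Its zero set $\Gamma$ is a finite graph, which contains $\partial D$ and the branch points. For sinh-Gordon one edge of $\Gamma$, called the \emph{ray}, ends in $P$. The curves $\Re p=\mathrm{const}$ are called \emph{verticals}. Let $K$ be the union of all verticals which descend from zeros of $\omega$ of positive height.

\begin{lemma}\label{lem:slit}
A branch of $p$ maps the complement of $\Gamma\cup K\cup\{P\}$ isometrically onto the upper half-plane minus finitely many vertical slits, which start on $\R$. The graph $\Gamma\cup K\cup\{P\}$ is connected, and $\partial D$ is its only cycle.
\end{lemma}
\begin{proof}
For large $C$ the set $\{h>C\}$ is the half-plane $\{\Im p>C\}$ of the distinguished chart. The ascending vertical through a point outside $\Gamma\cup K$ meets no zero. Since $h$ grows along it at unit speed, it enters this half-plane. Continuing $p$ downwards along the verticals gives an isometric embedding. Only finitely many verticals descending from the half-plane hit a zero before they reach $\Gamma$. This produces the slits. The complement of the graph is therefore connected and simply connected, which gives the last claim.
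\end{proof}

We recover $D$ from the closed slit half-plane by gluing the sides of the slits by horizontal translations, and intervals of $\R$ by reflections. The intervals which are not glued form $\partial D$.

We call the data \emph{generic} if all branch points have angle $\pi$, and their ascending verticals meet no zero. These verticals are then arcs as in Section~\ref{sec:curves}. They define an \emph{increasing} tuple $x_1<\ldots<x_n$, which we call the tuple of the data.

\subsection{Perturbations}\label{sec:perturb}
In the next lemma and in Section~\ref{sec:closed} we allow $a$ to have multiple roots away from $\partial D$. As in~\cite{HKS4} we then require that near each root $p=x_0+f\sqrt a$, with $x_0\in\R$ and $f$ holomorphic.

\begin{lemma}\label{lem:perturb}
Any data can be deformed into generic data in $\M_n$, whose zeros in the interior of $D$ are simple and have distinct positive heights. The deformation preserves the monodromy and the flat structure near $\partial D$.
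\end{lemma}
\begin{proof}
Let $\alpha$ be a root of $a$ or an interior zero of $\omega$. Let $\chi$ be a cut-off function which equals $1$ near $\alpha$, and whose support contains no other such point. We successively make the following substitutions, each with small $\epsilon\in\C$:
\begin{enumerate}
\item at multiple roots, $a\mapsto a+\epsilon\chi$ in the formula $p=x_0+f\sqrt a$;
\item at simple roots with $f(\alpha)=0$, $f\mapsto f+\epsilon\chi$;
\item at multiple zeros of $\omega$, $p\mapsto p+\epsilon\chi\cdot(\lambda-\alpha)$;
\item at simple zeros of $\omega$, $p\mapsto p+\epsilon\chi$.
\end{enumerate}
Where $\chi$ is not constant, the new $p$ is still an orientation preserving local diffeomorphism. So it defines a flat disc with the same monodromy, which depends continuously on $\epsilon$ by Lemma~\ref{lem:cont}. The first three steps make the roots simple, separate them from the zeros, and make the zeros simple. The last step moves the critical values of $p$ freely. We give them distinct positive heights, and real parts outside the countable set of all values of $p$ at branch points. Then the data are generic.
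\end{proof}

\section{Deformation to the vacuum}\label{sec:vacuum}
\subsection{Stars}
Let $x$ be increasing. Choose disjoint intervals $[x_j-r_j,x_j+r_j]$ with $r_j>0$ on the boundary of the closed upper half-plane, and fold each of them at $x_j$. For sinh-Gordon choose in addition $R$ such that $(-R,R)$ contains these intervals, and glue $y$ to $-y$ for $|y|\ge R$. The result is a generic flat disc with tuple $x$, which we call a \emph{star}. The folded intervals are its \emph{spokes}, and $r_j$ is the length of the $j$-th spoke. The point where a spoke or the ray meets the boundary is its \emph{foot}. It is a zero of $\omega$.

The parameters $r_j$ and $R$ range over a convex set. So all stars with tuple $x$ lie in one leaf, which we denote by $[x]$. As $r_j\to0$, the branch point $\alpha_j$ and its mirror image merge to a double point on $\partial D$. We call this \emph{closing} the spoke, and the reverse process \emph{opening} it.

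\subsection{Squeezing and unzipping}
Fix $\eta>0$. For $0<\epsilon\le1$ we replace the height $h$ by $\epsilon h$ where $h\le\eta$, and by $h-(1-\epsilon)\eta$ where $h\ge\eta$. We do not change $\Re p$. This \emph{squeezing} only shortens the slits, and is a Whitham deformation.

Let $K_\eta\subset K$ be the union of the verticals which descend from zeros with $0<h\le\eta$. Setting $\epsilon=0$ collapses each component of $K_\eta$ to a point. By Lemma~\ref{lem:slit} such a component is a tree, which meets $\partial D$ at most once. Suppose that $K_\eta$ contains no branch point. Then the result is again a disc, on which distinct boundary points have stayed distinct. The angle at a new interior vertex is the sum of the angles at the points of $\Gamma$ which have been identified, and hence a multiple of $2\pi$. So the Whitham deformation extends to $\epsilon=0$ inside $\M_n$.

Now suppose that $K$ is empty and that all branch points have angle $\pi$. Then $\Gamma$ consists of $\partial D$ with trees attached, and the ends of these trees are the branch points and, for sinh-Gordon, $P$. Reserve a short terminal segment at each branch point, and a terminal half-line of the ray. At time $t\ge0$ we cut the disc open along all unreserved points of the trees whose distance in $\Gamma$ from $\partial D$ is less than $t$. This \emph{unzipping} produces a flat disc, since every component of the cut is a tree attached to the boundary at one point. The half-plane and the positions $x_j$ do not change, so this is a Whitham deformation. After finite time it ends in a star.

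\begin{theorem}\label{thm:vacuum}
Generic data with tuple $x$ belong to $[x]$, and every leaf of $\M_n$ has the form $[x]$ for an increasing $x\in\R^n$. In particular every spectral curve admits a Whitham deformation, through smooth curves of the same genus, which converges to a vacuum with $n$ distinct double points on $\partial D$.
\end{theorem}
\begin{proof}
For generic data $K$ contains no branch point. We squeeze with $\eta$ larger than the heights of all zeros, and then unzip. Neither step changes the tuple, so we arrive at a star with tuple $x$. By Lemma~\ref{lem:perturb} every leaf contains generic data. Finally we close all spokes simultaneously.
\end{proof}

\section{Deformations between stars}\label{sec:graft}
Different increasing tuples can define the same leaf. We obtain the relations between them from one construction.

A \emph{cap} of weight $d>0$ is a half-cylinder $(\R/2d\Z)\times[0,\infty)$, on whose bottom circle some intervals are glued by reflections. Let $X$ be a flat disc and let $t+i\eta$ be a point of its slit half-plane. Cut $X$ along the vertical half-line above $t+i\eta$. Cut the cap along the vertical half-line above $t+d+i\eta$. Then glue the two cuts crosswise. We call this \emph{grafting} at $t$. Above the height $\eta$, a strip of width $2d$ has been inserted into the half-plane. The new distinguished chart is $p-d$ to the left of the strip and $p+d$ to its right, and the strip lies over $[t-d,t+d]$. This choice is compatible with the identification of $p$ and $-p$ in the sinh-Gordon case.

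Fold the whole bottom circle by $y\mapsto2u-y$. This cap has two branch points, $u$ and $u+d$, and depends only on $d$ and on the \emph{phase} $u\in\R/d\Z$. Graft it onto a star with tuple $x$. The result is a flat disc with two more branch points. It is generic unless $t$ is an entry of $x$ or lies in $u+d\Z$. Its tuple consists of
\begin{equation}\label{eq:graft}
\begin{array}{l}
\text{the numbers }x_j-d\text{ with }x_j<t,\\
\text{the two elements of }(u+d\Z)\cap(t-d,t+d),\\
\text{the numbers }x_j+d\text{ with }x_j>t.
\end{array}
\end{equation}
The differences of consecutive entries of a tuple are called its \emph{gaps}.

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item[(a)] The leaf of the tuple~\eqref{eq:graft} depends only on $[x]$, $d$ and $u\bmod d$. We denote it by $G_{d,u}[x]$.
\item[(b)] If $d=x_{i+1}-x_i$ is the last gap or a smallest gap of $x$, then $[x]=G_{d,x_i}[y]$ with $y=(x_1+d,\ldots,x_{i-1}+d,x_{i+2}-d,\ldots,x_n-d)$.
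\item[(c)] For every entry $x_j$ of $x$, the leaf $G_{d,u}[x]$ contains a tuple with two consecutive gaps $d$ and $d'$, where $0<d'\le d$ and $d'\equiv x_j-u\bmod d$.
\item[(d)] $G_{e,v}G_{d,u}=G_{d,u+e}G_{e,v+d}=G_{e,v+2d}G_{d,u+2e}$.
\item[(e)] For sinh-Gordon, $[x]=[(x_2,\ldots,x_n,-x_1)]$ if $x_1+x_n<0$, and $[x]=[(-x_n,x_1,\ldots,x_{n-1})]$ if $x_1+x_n>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The grafted disc depends continuously on $t\in\R$. Its tuple is locally constant outside a discrete set of values of $t$. By continuity of the periods, varying $t$ is a Whitham deformation. By Theorem~\ref{thm:vacuum} all tuples~\eqref{eq:graft} therefore define the same leaf.

Now let two stars be joined by a Whitham deformation. Along this compact path the distinguished chart is defined on a fixed region $\{|p|>\rho\}$. Grafting every member at the same $t>\rho$ gives a continuous path. Its monodromy is constant, because the cap is fixed and the monodromy outside that region is constant.

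(b) The tuple $y$ is increasing. For $t$ slightly less than $x_{i+1}$, formula~\eqref{eq:graft} turns $y$ into $x$.

(c) Take $t$ slightly less than $x_j$. Then $x_j$ becomes $x_j+d$. It is preceded by the two largest elements of $u+d\Z$ below $x_j+d$.

(d) Graft $(d,u)$ far to the right of $x$, and then graft $(e,v)$ between the old entries and the new pair. The resulting tuple is
\[
(x_1-d-e,\ldots,x_n-d-e,\ v',\ v'+e,\ u'+e,\ u'+d+e)
\]
with $u'\equiv u\bmod d$ and $v'\equiv v\bmod e$. Applying (b) twice to the last gap identifies its leaf with $G_{d,u+e}G_{e,v+d}[x]$. The second equality is the first one with the two caps exchanged.

(e) Let $x_1+x_n<0$ and $d=-x_1$, so that $x_2,\ldots,x_n\in(-d,d)$. Take the cap of weight $d$ with short folds at $x_2,\ldots,x_n$, and leave the rest of its bottom circle unglued. Graft it onto the half-plane whose whole boundary is folded by $y\mapsto-y$. The latter surface is a sphere with one branch point, at $0$, so the result is a flat disc. For small $t>0$ its tuple is $(-d,x_2,\ldots,x_n)$, and for small $t<0$ it is $(x_2,\ldots,x_n,d)$. As in (a), varying $t$ is a Whitham deformation. The second formula is the inverse of the first.
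\end{proof}

\section{The connected components}\label{sec:components}
In this section all tuples are increasing and integral, and all weights and phases are integers. We write $U=G_{1,0}$. Lemma~\ref{lem:moves}(d) gives
\begin{equation}\label{eq:U}
UG_{d,u}=G_{d,u+1}U,\qquad UG_{d,u}=UG_{d,u+2}.
\end{equation}
Let $y$ have length $m$. By~\eqref{eq:graft} with large $t$, grafting $(d,u)$ onto $y$ changes $s$ into $s+d$ if $m$ is even, and preserves $s$ if $m$ is odd. If $d$ is odd, it changes $k$ into $m-k+1$. If $d$ is even, it changes $k$ into $k$ or $k+2$, according to whether $u$ is even or odd. So for given $(d,u)$, the invariants~\eqref{eq:inv} of $[y]$ and of $G_{d,u}[y]$ determine each other.

\begin{lemma}\label{lem:euclid}
Let $x$ be primitive and $n\ge2$. If $x$ has entries of both parities, then $[x]=U[y]$ for some $y$. Otherwise we are in the sinh-Gordon case, all $x_j$ are odd, and $[x]=G_{2,1}[y]$ for some $y$ with odd entries.
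\end{lemma}
\begin{proof}
Let $d$ be the least gap among all tuples of the leaf. If a tuple of the leaf has a gap $d$, then all its entries are congruent modulo $d$. Otherwise parts (b) and (c) of Lemma~\ref{lem:moves} would produce a smaller gap. We replace $x$ by such a tuple and write $[x]=G_{d,u}[y]$. For NLS primitivity gives $d=1$.

For sinh-Gordon we claim that $d$ divides $2u$. Suppose not. If $n=2$, we choose $t$ in~\eqref{eq:graft} such that $0<|x_1+x_2|<d$. Then (e) gives a tuple with the gap $|x_1+x_2|$, which is impossible. If $n\ge3$, then by (c) we may assume that $x$ has two gaps equal to $d$. Since $x_1+x_n\equiv2u\not\equiv0\bmod d$, part (e) applies. It preserves one of these two gaps and creates an entry congruent to $-u$. So the new tuple has a gap $d$ and incongruent entries, which is again impossible.

Hence $d$ divides all $2x_j$, and primitivity gives $d\le2$. Here $d=2$ holds exactly if all entries have the same parity, and then they are odd.
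\end{proof}

\begin{lemma}\label{lem:stable}
If $y$ and $z$ have the same length $m$ and the same invariants, then $U[y]=U[z]$. The tuples need not be primitive.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m\le1$ we have $[y]=[z]$, by Lemma~\ref{lem:moves}(e) in the sinh-Gordon case. For $m\ge2$ we write $[y]=G_{d,u}[y']$ by means of the last gap. By~\eqref{eq:U} we may change $u$ by any element of $2\Z+d\Z$. This alters neither $U[y]$ nor the invariants of $y$.

\emph{The case $m\ge3$.} Put $e=1$ if $y$ has entries of both parities, and $e=2$ otherwise. We can arrange that $y'_j-u=e$ for some $j$. If $d$ is odd, this holds because $u$ is arbitrary. If $d$ is even, it holds because some entry of $y'$ is congruent to $u+e$ modulo $2$. Since $e\le d$, Lemma~\ref{lem:moves}(c) allows us to assume that $y$ has a gap $e$. This is a smallest gap, so $[y]=G_{e,v}[y'']$. Here $v=0$ if $e=1$, and $v\in\{0,1\}$ is the common parity of the entries if $e=2$. In the same way we may assume that $[z]=G_{e,v}[z'']$, with the same $e$ and $v$. The tuples $y''$ and $z''$ have equal invariants. By~\eqref{eq:U} and induction,
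\[
U[y]=G_{e,v+1}U[y'']=G_{e,v+1}U[z'']=U[z].
\]

\emph{The case $m=2$ for NLS.} Here $y=(u,u+d)$ and $d=s$. If $d$ is odd, then $u$ is arbitrary. If $d$ is even, then only the parity of $u$ matters, and it is determined by $k$.

\emph{The case $m=2$ for sinh-Gordon.} It suffices to reduce to $d\le2$, since such a pair is determined up to its leaf by $k$. If $2u+d<0$, Lemma~\ref{lem:moves}(e) replaces $(u,u+d)$ by a pair with the gap $-2u-d$. For odd $d$ we choose $u$ such that this gap is $1$. For even $d$ we choose $u$, without changing its parity, such that the gap is $2$ if $2u+d\equiv2\bmod4$, and $4$ otherwise. If the gap is $4$ and the entries are odd, a second step gives the gap $2$.

There remains $y=(0,4)$. We have
\[
U[(0,4)]=[(-1,3,5,6)]=[(-6,-1,3,5)]=G_{2,1}[(-4,1)]
\]
by~\eqref{eq:graft}, (e) and (b). Using~\eqref{eq:graft} and (b) once more,
\[
G_{2,1}[(-4,1)]=[(-5,-3,-2,3)]=U[(-4,2)].
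\]
The pair $(-4,2)$ has $2u+d\equiv2\bmod4$, and has already been treated.
\end{proof}

\begin{theorem}\label{thm:components}
Two primitive integral data in $\M_n$, $n\ge2$, lie in the same connected component if and only if their invariants~\eqref{eq:inv} agree. Exactly the following values occur.
\begin{enumerate}
\item[(i)] Sinh-Gordon, even genus $n$: all $k$ with $1\le k\le n$. So there are exactly $n$ components.
\item[(ii)] Sinh-Gordon, odd genus $n$: all $(k,|s|)$ with $1\le k\le n$ and $s\equiv k\bmod2$.
\item[(iii)] NLS, $n$ odd: all $(k,s)$ with $1\le k\le n-1$ and $s\equiv k\bmod2$.
\item[(iv)] NLS, $n\ge4$ even: all $(k,s)$ as in \textup{(iii)} with $s\ge\max(k,n-k)$. For $n=2$ only $(k,s)=(1,1)$ occurs.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:vacuum} it suffices to consider increasing tuples. If $k<n$, then Lemma~\ref{lem:euclid} gives $[x]=U[y]$. The invariants of $x$ determine those of $y$, and Lemma~\ref{lem:stable} shows that they determine $[x]$.

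Let $k=n$, so that we are in the sinh-Gordon case. We use induction on $n$. We have $[x]=G_{2,1}[y]$, where $y$ has odd entries. For $n=2$ the tuple $y$ is empty. For $n=3$ it is $(\pm s)$, and Lemma~\ref{lem:moves}(e) applies. For $n\ge4$ we write $[y]=G_{d,u}[y']$ with even $d$ and odd $u$. By Lemma~\ref{lem:moves}(d) we have $G_{2,1}G_{d,u}=G_{2,1}G_{d,u+4}$. So we may assume that $u$ is coprime to $d$. Then $y$ is primitive with odd entries, and by induction $[y]$ is determined by its invariants. These are determined by those of $x$.

The stated bounds on $k$ follow from primitivity, and $s\equiv k\bmod2$ is clear. For even $n$, the number $s$ of an increasing tuple is a sum of $n/2$ gaps, of which at most $\min(k,n-k)$ are odd. Hence $s\ge n-\min(k,n-k)=\max(k,n-k)$. For NLS with $n=2$ primitivity forces $s=1$.

Conversely, $n-k$ consecutive even numbers, followed without interruption by $k$ consecutive odd numbers, form a primitive tuple in the cases (i)--(iii). For odd $n$, translating it by $2$ changes $s$ by $2$. In case (iv) we take $\min(k,n-k)$ pairs with gap $1$, followed by pairs with gap $2$ of the required parity. This gives $s=\max(k,n-k)$. We obtain the larger values by adding even numbers to the last entry.
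\end{proof}

\section{Closed curves and constant mean curvature cylinders}\label{sec:closed}
\subsection{Closing conditions}
We now allow multiple roots as in Section~\ref{sec:perturb}. Integral data are called \emph{closed} if they are endowed with \emph{Sym points} of one of two kinds:
\begin{enumerate}
\item[(S)] an ordered pair $\lambda_1\ne\lambda_2$ in $\partial D$ with $\mu(\lambda_1)=\mu(\lambda_2)=\pm1$;
\item[(E)] a point $\lambda_0\in\partial D\setminus\{P\}$ with $\mu(\lambda_0)=\pm1$ and $\omega(\lambda_0)=0$.
\end{enumerate}
For sinh-Gordon, (S) and (E) are the closing conditions of CMC cylinders in $\bbS^3$ and $\R^3$, respectively~\cite{Bob,KS}. For NLS we only consider (E), which is the closing condition of curves in $\R^3$~\cite{GS2,CI}. In this case the star with one spoke of length $r$ describes the $r$-fold circle.

A \emph{deformation} of closed data is a finite chain of continuous paths which preserve the closing condition. At the ends of these paths, double points may be added or removed as in~\cite[Section~3.4]{HKS4}. The sign $\mu$ at the Sym points is constant along deformations.

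\begin{proposition}\label{prop:closed}
Any closed data can be deformed, with fixed $n$, into a star. In case \textup{(E)} the Sym point of this star is the foot of a spoke or of the ray.
\end{proposition}
\begin{proof}
We first apply Lemma~\ref{lem:perturb}, which changes nothing near $\partial D$. In case (S) we continue as in Theorem~\ref{thm:vacuum}. Squeezing and unzipping keep distinct boundary points distinct, and preserve the values of $\mu$ there. If a Sym point is split by unzipping, we follow one of its copies.

In case (E) the Sym point is a zero of $\omega$. So an edge $T$ of $\Gamma$ starts there and enters the interior. As there are no interior zeros on $\Gamma$, Lemma~\ref{lem:slit} shows that $T$ ends at a branch point or at $P$. We now bring the zeros of positive height down to $\Gamma$, one at a time, without creating a vertex on $T$.

Let $\eta$ be the height of the lowest of these zeros. By Lemma~\ref{lem:slit} its two descending verticals end on different components of $\Gamma$. So at most one of them ends on the component $\Gamma_0$ which contains $\partial D$ and $T$. Let $\chi(h)$ be a cut-off function which vanishes for small and for large $h$, and equals $1$ near the heights of all zeros with $h>0$. On $\{h>0\}$, take the branches with $\Im p=h$ and replace $p$ by $p+t\chi(h)$, where $t\in\R$. This is a Whitham deformation which changes nothing near $\Gamma$. It moves the two end points at unit speed along the contours of their components.

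The contour of $\Gamma_0$ is connected, because $\Gamma_0$ is $\partial D$ with trees attached. It runs along all of $\partial D$. Hence we can choose $t$ such that neither end point is a branch point, and such that an end point on $\Gamma_0$, if there is one, is a regular point of $\partial D$. Then we squeeze the region $\{h\le\eta\}$ completely. The edge $T$ is not affected, and the remaining zeros of positive height are still simple with distinct heights.

After finitely many steps $K$ is empty. We unzip all trees except $T$. The result is a star, and the Sym point has remained the foot of $T$.
\end{proof}

\begin{theorem}\label{thm:closed}
\begin{enumerate}
\item[(i)] Any closed NLS data can be deformed into the data of a multiply covered circle. The genus is constant until the end point, where the double points are removed.
\item[(ii)] Two closed sinh-Gordon data of the same kind can be deformed into each other if and only if $\mu$ has the same sign at their Sym points. If they have genus $n$ and $n'$, the genus need not exceed $\max(n,n',2)$.
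\end{enumerate}
\end{theorem}
\begin{proof}
We start from the star of Proposition~\ref{prop:closed}. For (i) we close all spokes except the one at the Sym point. It remains to show in (ii) that equal signs are sufficient.

\emph{Kind \textup{(S)}.} We close all spokes and enlarge $R$. The Sym points are then distinct integers $y_1\equiv y_2\bmod2$ in $(-R,R)$, and $\mu=(-1)^{y_1}$. Suppose that $y_1+2\ne y_2$. Open a spoke at $y_1+1$, and let it grow to length $1$. Its foot is then the first Sym point, and is represented by both $y_1$ and $y_1+2$. Close the spoke again, with the Sym point at $y_1+2$. Such steps, for either Sym point, connect all pairs with the same parity and the same order. To reverse the order, take $y_1>|y_2|$ and decrease $R$ to $y_1$. The first Sym point is then the foot of the ray. Increase $R$ again, with this point at $-y_1$.

\emph{Kind \textup{(E)}.} We close all spokes whose foot is not the Sym point. Suppose that a spoke remains, with centre $x_1$ and length $r$. Both numbers are integers.

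If $x_1=0$, we enlarge $R$, open a second spoke at $r+1$, and let it grow to length $1$. Then both feet coincide with the Sym point. We close the first spoke, while the Sym point follows the foot of the second. So we may assume that $x_1\ne0$.

Now decrease $R$ to $|x_1|+r$. The boundary still has length $2|x_1|>0$, and the feet of the spoke and of the ray coincide. Close the spoke, while the Sym point follows the foot of the ray. In all cases we have arrived at a vacuum with integer $R=m\ge1$, whose Sym point is the foot of the ray. This is the $m$-fold round cylinder, and $\mu=(-1)^m$.

It remains to join $m$ to $m+2$. For $0<r\le1$, fold the two intervals of radius $r$ around $\pm(m+1)$. Glue $y$ to $-y$ for $m\le|y|\le m+1-r$ and for $|y|\ge m+1+r$. This gives closed data of genus two, whose Sym point is $\pm m$. As $r\to0$ they converge to the vacuum $R=m$, with a double point at $p=m+1$ on the ray. For $r=1$ the two folds and the ray $\{|y|\ge m+2\}$ all start at the Sym point. We keep this ray and shrink the two folds to points, while the Sym point follows the foot of the ray. This ends in the vacuum $R=m+2$.
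\end{proof}

\subsection{Cylinders of finite type}
We recall how surfaces arise from these data; see~\cite{Bob,HKS1} and~\cite[Sections~1--2]{KS}. For a polynomial $B$ of degree $n$ with $B(0)\ne0$, put $B^\ast(\lambda)=\lambda^n\overline{B(1/\bar\lambda)}$. Let $A$ be a polynomial with $\lambda^{n-1}\overline{A(1/\bar\lambda)}=-A(\lambda)$. We put
\[
\xi=\begin{pmatrix}A&\lambda^{-1}B\\-B^\ast&-A\end{pmatrix},\qquad a=-\lambda\det\xi=\lambda A^2-BB^\ast .
\]
On $\bbS^1$ we have $a=-\lambda^n(|A|^2+|B|^2)$. The \emph{isospectral set} of $a$ consists of all $\xi$ with this determinant.

The Iwasawa splitting of $\exp(z\xi)$ yields a frame $F_\lambda(z)$, which depends continuously on $\xi$. The Sym--Bobenko formulas turn it into a CMC immersion of $\C$. The target is $\bbS^3$ if two Sym points are given, and $\R^3$, with mean curvature $1$, if one is given. A \emph{CMC cylinder of finite type} is such an immersion together with a period $\tau$. We regard it as an immersion of $\R/\Z\times\R$ by means of the coordinate $z/\tau$. Examples are the Delaunay surfaces, the bubbletons and, by~\cite{PS,Hi}, the cylinders which cover CMC tori. We use the following known facts.
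\begin{enumerate}
\item[(K1)] Multiplying $\xi$ by a scalar polynomial which respects the reality condition changes the frame only by a linear substitution in $z$.
\item[(K2)] Every cylinder of finite type comes from a $\xi$ without zeros, whose $a$ belongs to closed data. Here $\mu$ is the eigenvalue of the monodromy of $F_\lambda$, and $\pm\tau$ is determined by the principal part of $p$ at $P$. Conversely, every $\xi$ in the isospectral set of closed data gives a cylinder.
\item[(K3)] If $a$ has simple roots, its isospectral set is connected.
\end{enumerate}

\begin{lemma}\label{lem:iso}
If $a$ has no roots on $\bbS^1$, its isospectral set is path connected.
\end{lemma}
\begin{proof}
Let $(A,B)$ belong to this set. For $0\le t\le1$ the non-negative trigonometric polynomial $|B|^2+(1-t^2)|A|^2$ has degree exactly $n$. We follow $n$ of its roots continuously in the closed unit disc, and reflect some of them in $\bbS^1$. In this way we write it as $|B_t|^2$, where $B_t$ is continuous in $t$ and $B_1=B$. The path $(tA,B_t)$ joins the given point to an off-diagonal one.

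Let $a_l\to a$ be polynomials of the same kind with simple roots. An off-diagonal point is given by a phase and by a choice of one root from each symmetric pair. So every off-diagonal point over $a$ is a limit of off-diagonal points over the $a_l$. The isospectral sets of the $a_l$ are connected and uniformly bounded. Hence their accumulation points form a connected subset of the isospectral set of $a$, which contains all its off-diagonal points. So this set is connected. As it is real algebraic, it is path connected.
\end{proof}

\begin{theorem}\label{thm:cylinders}
Two CMC cylinders of finite type in $\R^3$ can be joined by a family of such cylinders, continuous in $C^\infty_{\mathrm{loc}}$, if and only if they are regularly homotopic. The same holds in $\bbS^3$, where the mean curvature may vary along the family. In both cases there are exactly two deformation classes, and each of them contains flat cylinders.
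\end{theorem}
\begin{proof}
Such a family is a regular homotopy. Conversely, the frame at the Sym points is a lift of an adapted orthonormal frame to $\mathrm{SU}(2)$ or $\mathrm{SU}(2)\times\mathrm{SU}(2)$. The sign $\mu$ at the Sym points tells whether this lift closes along the period. It is therefore invariant under regular homotopies. Both signs occur for flat cylinders. So it suffices to join any cylinder to a fixed flat cylinder with the same sign.

Theorem~\ref{thm:closed} provides a deformation of the spectral data, and we lift it to the surfaces. Along each of its paths we take $A=0$ and $B=\prod_j(\lambda-\alpha_j)$. Then $\xi$ varies continuously, also when branch points collide or reach $\bbS^1$. We choose the sign of $\tau$ continuously. By (K2) we obtain a continuous family of cylinders. The closing conditions hold at the end points of the path by continuity.

Consider a junction of two paths. If a double point on $\bbS^1$ is added or removed, then $\xi$ is a scalar multiple of an element of the smaller isospectral set. If a double point $\alpha\notin\bbS^1$ is added or removed, then the larger isospectral set contains the smaller one, multiplied by $(\lambda-\alpha)(1-\bar\alpha\lambda)$. By (K1) these multiplications do not change the surface. By Lemma~\ref{lem:iso} and (K2) we can move freely within the isospectral sets. This connects the lifts of consecutive paths, and connects the given cylinder to the first lift.

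The last lift ends in the fixed flat cylinder, up to an orientation preserving isometry and the sign of $\tau$. A half-turn about a normal of the flat cylinder reverses $\tau$. Since the group of orientation preserving isometries is connected, the proof is complete.
\end{proof}

\begin{remark}
The deformations preserve one period, and only the closing conditions \textup{(S)} and \textup{(E)}. They do not preserve embeddedness. For instance, our path away from the simply covered round cylinder in $\R^3$ starts with a bubbleton entering from infinity. Tori, cylinders in $\bbS^3$ with prescribed mean curvature, and minimal annuli in $\bbS^2\times\R$ are subject to further transcendental conditions, and their moduli spaces are not determined here.
\end{remark}

\end{document}
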